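\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ii}{\mathrm{i}}
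\newcommand{\dw}{\dot{w}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\GL}{GL}

\title{Formal Bessel functions and the kernels of the Kuznetsov formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a split real reductive group. We attach to every relevant Weyl group element a formal Bessel function. It is a generating series of matrix coefficients of a Verma module, taken between intertwiners for two different nilpotent subalgebras. We show that these series converge everywhere and that, for nonresonant parameters, they span the solutions of the differential equations for the archimedean kernels of the Kuznetsov trace formula.

We also construct the kernels themselves, as regularised orbital integrals of Whittaker functions. They are entire in the spectral parameter and polynomially bounded in vertical strips. We expand them in formal Bessel functions, with explicit products of gamma factors as coefficients. For $G=\GL(n,\R)$ this proves, in coordinate-free form, Buttcane's conjectures on differential equations and power series, on the interchange of integrals and on analytic continuation, for all $n$ and all relevant Weyl group elements.
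\end{abstract}

\maketitle

\section{Introduction}

The geometric side of the Kuznetsov trace formula consists of Kloosterman sums weighted by orbital integrals, with one family of terms for each relevant Weyl group element. For $\GL(2)$ the archimedean weights are integral transforms whose kernels are classical Bessel functions. Buttcane \cite{Bu1} formulated a series of conjectures describing the kernels for $\GL(n,\R)$. In this paper we establish this description for all split real reductive groups and all relevant Weyl group elements.

The method comes from the work of Stokman and Reshetikhin \cite{SR} on spherical functions. They replace the principal series representation in a matrix coefficient by a Verma module, and form the generating series of the weight components of two boundary intertwiners. This series satisfies the same radial differential equations as the matrix coefficient, and the equations force it to converge. We apply this idea with nilpotent boundary conditions on an arbitrary relevant Bruhat cell.

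The following three subsections state the results and compare them with earlier work.

\subsection{Bessel functions}\label{I1}
Let $G$ be the group of real points of a split connected reductive group, $B=TN$ a Borel subgroup, $W$ the Weyl group and $\psi$ the standard generic character of $N$. Let $P=LU$ be a standard parabolic subgroup, $W_L$ the Weyl group of $L$, and $Z$ the centre of $L$. The \emph{relevant} Weyl group element attached to $P$ is the product $w=w_0w_L$ of the longest elements of $W$ and $W_L$. A representative $\dw$ is fixed in Subsection \ref{Scell}.

Let $\xi$ be a character of $T$ with differential $\mu$, and let $\cW$ be a Whittaker function of the associated principal series representation. The \emph{Bessel function} $\cK(\cdot\,;\xi)$ on $Z$ should be defined by
\begin{equation}\label{introK}
\int_U\cW(\dw zug)\psi(u)^{-1}du=\cK(z;\xi)\,\cW(g)\qquad(z\in Z,\ g\in G).
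\end{equation}
The integral is in general not absolutely convergent. In the Kuznetsov formula $\cW$ is replaced by an integral of Whittaker functions over $\mu$. The \emph{Interchange of Integrals Conjecture} asserts that the integral over $U$ is then a transform of the spectral test function, with a kernel that is smooth in $z$ and $g$ and polynomially bounded in $\mu$. The \emph{Analytic Continuation Conjecture} asserts that the kernels for the other series of representations arise by continuation in $\mu$.

Both statements are contained in Theorem \ref{thmI}. We truncate \eqref{introK} by a smooth cutoff, dilated in each root direction according to the height of the root. The truncated integrals then converge faster than any power of the dilation parameter, for every $\xi$. Buttcane also formulates weak and strong versions of his conjecture, which concern a partition of unity in particular coordinates (see \cite{Bu2}). Our cutoffs are different, and we make no statement about his.

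The rank one theory is in \cite{CPS,MW,BM}. Buttcane treated $\GL(3)$ in \cite{Bu0} and $\GL(4)$ in \cite{Bu2}. For the element of $\GL(n)$ with blocks of size $1$ and $n-1$ see \cite{Q,Bu2}. Kim has constructed Whittaker functionals on $\GL(n,\R)$ by integration by parts \cite{Ki1}, and has recently studied integral representations of Buttcane's Bessel functions \cite{Ki2}. For $\GL(n,\R)$ there may be overlap between \cite{Ki2} and Theorem \ref{thmI}; our proof does not use \cite{Ki2}. The $p$-adic analogue of Theorem \ref{thmI} is the stability of such integrals, see \cite{Ba,LM}.

\subsection{The Bessel equations}\label{I2}
The centre $\cZ(\fg)$ of the universal enveloping algebra acts on $\cW$ by scalars. If $P\neq B$, the resulting equations for the integral \eqref{introK} involve derivatives transversal to the cell $N\dw ZU$. Eliminating these derivatives gives a left ideal $\cE_\mu$ of differential operators on $Z$, which we call the \emph{Bessel equations} (Definition \ref{defE}). The \emph{Differential Equations and Power Series Conjecture} predicts that for generic $\mu$ the solution space has dimension
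\[
r:=|W|/|W_L|
\]
and is spanned by Frobenius series, one for each coset in $W_L\backslash W$. For $P=B$ the Bessel equations are those of the quantum Toda lattice, and the prediction follows from the theory of Whittaker functions \cite{Ko,Ha,Bu1}. The cases of $\GL(4)$ are worked out in \cite{Bu2}.

Instead of eliminating all transversal derivatives, we keep those that come from the centre $\cZ(\fl)$ for the Levi subalgebra. By Theorem \ref{thmS} they satisfy an integrable first-order system
\[
\partial_Hy=A_H(q,\mu)y\qquad(H\in\fz)
\]
of rank $r$, for every $\mu$. Here $q=(q_i)$ consists of the inverses of the simple roots outside $L$, viewed as functions on $Z$. The matrices $A_H$ are polynomial in $q$ and $\mu$.

\subsection{Formal Bessel functions}\label{I3}
The integral \eqref{introK} has the boundary subalgebra $\fn':=\Ad(\dw^{-1})\fn$ on the left and the boundary subalgebra $\fu$ on the right. Let $M_\mu$ be the Verma module with infinitesimal character $\mu$ defined in Subsection \ref{SVerma}, which is free over $\cU(\fn')$. Call $\mu$ \emph{nonresonant} if $\langle\mu,\alpha^\vee\rangle\notin\Z$ for all roots $\alpha$. In that case there is an $\fn'$-equivariant functional $\phi_\ell$ on $M_\mu$, and a $\fu$-equivariant vector $\phi_r=\sum_d\phi_r^d$ in the completion of $M_\mu$ along its $\fz$-grading. The \emph{formal Bessel function} is
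\[
J_\mu(z):=|z|^{\mu-\rho}\cJ(q;\mu),\qquad \cJ(q;\mu):=\sum_d\phi_\ell(\phi_r^d)\,q^d.
\]
It is the counterpart of the formal elementary spherical function of \cite{SR}.

Theorem \ref{thmF} states that $\cJ$ is entire in $q$ and that the $J_{\sigma\mu}$ ($\sigma\in W_L\backslash W$) span the solutions of the Bessel equations. They form a basis when their leading exponents are distinct. This proves the Differential Equations and Power Series Conjecture. Proposition \ref{propPath} expresses the coefficients of $\cJ$ as finite sums.

In Theorem \ref{thmE} we prove, for all nonresonant $\mu$ and all $z\in Z$, the expansion
\begin{equation}\label{introE}
\cK(z;\xi)=|z|^{-\rho}\sum_{\sigma\in W_L\backslash W}C(\sigma\xi)\,(\sigma\xi)(z)\,\cJ(q(z);\sigma\mu),
\qquad C(\xi):=\prod_{\beta\in R_U}\gamma(\xi\circ\beta^\vee).
\end{equation}
Here $R_U$ is the set of roots of $U$, and for a character $\varepsilon(t)=|t|^a\operatorname{sgn}(t)^k$ of $\R^\times$,
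\begin{equation}\label{gamma}
\gamma(\varepsilon):=(2\pi)^{-a}\Gamma(a)\bigl(e^{\pi\ii a/2}+(-1)^ke^{-\pi\ii a/2}\bigr).
\end{equation}
It follows that for generic $\mu$ the ideal $\cE_\mu$ is the full annihilator of $\cK$ (Corollary \ref{corAnn}). So no other way of deriving equations can produce further ones.

For $P=B$ the construction of Toda eigenfunctions from Whittaker vectors in Verma modules is well known, see \cite{E}. For general $P$, related series built from Verma modules of finite $W$-algebras appear in \cite{BFFR}. For $\GL(n,\R)$ the leading coefficients of the kernels were determined in \cite{Bu1}, within the conjectural framework of that paper.

\subsection{Outlook}
In view of \cite{Ri,BFFR} we expect the first-order system to be equivalent to the equivariant quantum connection of the partial flag variety of the Langlands dual group. We neither prove nor use this. We also expect an analogue of \eqref{introE} for complex and other quasi-split groups.

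\subsection{Contents of the paper}
Section \ref{S2} fixes notation and lists the facts on principal series that we use. In Section \ref{S3} we construct the Bessel functions and prove the interchange of integrals. Section \ref{S4} treats the radial component map of a relevant cell and the Bessel equations. Formal Bessel functions are the subject of Section \ref{S5}. In Section \ref{S6} we prove \eqref{introE} and give examples.

\medskip
\noindent
{\bf Notations and conventions.}
Gothic letters denote complexified Lie algebras. We write $\cU(\fg)$ for the universal enveloping algebra and $\cZ(\fg)$ for its centre. Elements of $\cU(\fg)$ act on $C^\infty(G)$ as left invariant differential operators. The value at $\zeta\in\cZ(\fg)$ of the infinitesimal character with Harish-Chandra parameter $\mu$ is $\zeta(\mu)$. We fix an algebraic norm $\|\cdot\|\geq1$ on $G$. Representation maps are omitted from the notation.

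\section{Split real reductive groups}\label{S2}

\subsection{Root data}
Let $G$, $B=TN$ and $W$ be as in the introduction. Let $K$ be a maximal compact subgroup whose Cartan involution preserves $T$. Write $\fh$ for the complexified Lie algebra of $T$, $R\supset R^+$ for the roots and the positive roots, $\alpha_i$ ($i\in I$) for the simple roots and $\rho$ for half the sum of the positive roots. A superscript $-$ indicates an opposite subgroup or subalgebra. For $t\in(T\cap K)\exp(H)$ with $H$ real, and $\nu\in\fh^*$, put $|t|^\nu:=e^{\nu(H)}$. We fix a nondegenerate invariant form $(\cdot,\cdot)$ on $\fg$.

Choose real Chevalley root vectors $e_\alpha$. Together with a real basis of $\fh$ they form a basis $\mathfrak B$ of $\fg$. Each $b\in\mathfrak B$ has a height $\hgt b$, which is zero for $b\in\fh$. The $e_\alpha$ normalise the Haar measures on all unipotent groups below. Put $x_i(t):=\exp(te_{\alpha_i})$ and define $\psi$ by $\psi(x_i(t))=e^{2\pi\ii t}$. Its differential $\chi$ is extended to $\fg$ by zero on $\fb^-$.

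Let $n_i\in G$ be the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ under the root homomorphism of $\alpha_i$. For a reduced expression $v=s_{i_1}\cdots s_{i_k}$ put $n_v:=n_{i_1}\cdots n_{i_k}$, and write $n_0:=n_{w_0}$. By \cite[\S9.3]{Sp} the element $n_v$ is well defined, and
\begin{equation}\label{Tits}
\Ad(n_v)e_{\alpha_i}=e_{\alpha_j}\quad\text{if } v\alpha_i=\alpha_j.
\end{equation}

\subsection{Relevant cells}\label{Scell}
Let $P=LU$ be the standard parabolic subgroup attached to $\Theta\subsetneq I$, and put $N_L:=N\cap L$. Then $Z=\{z\in T\mid\alpha_j(z)=1\ \forall j\in\Theta\}$. Its connected components are simply connected. Put
\[
q_i(z):=\alpha_i(z)^{-1}\qquad(i\in I\setminus\Theta).
\]
The map $q=(q_i)$ sends each component of $Z$ onto an open orthant. Fix a real element $H_0\in\fz$ with $\alpha_i(H_0)=1$ for $i\notin\Theta$. For $H\in\fz$ let $\partial_H$ be the associated invariant vector field on $Z$.

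For $w=w_0w_L$ we have $n_0=n_wn_{w_L}=n_{w_L}n_{w^{-1}}$. We set
\[
\dw:=n_0^{-1}n_{w_L}=(n_{w^{-1}})^{-1},\qquad N':=\dw^{-1}N\dw=U^-N_L.
\]
The simple roots of $N'$ are the $-w_L\alpha_i$ ($i\in I$). For $z\in Z$ consider the character $n'\mapsto\psi(\dw zn'z^{-1}\dw^{-1})$ of $N'$. By \eqref{Tits} it equals $\psi$ on $N_L$. Its differential takes the value $\pm2\pi\ii\,q_i(z)$ on $e_{-w_L\alpha_i}$ for $i\notin\Theta$, with signs independent of $z$. We denote this character by $\psi_q$ and its differential by $\chi_q$. These are defined by the same formulas for all $q\in\R^{I\setminus\Theta}$, including $q=0$. We write $\chi_{\mathbf 1}$ when all $q_i=1$.

\subsection{Principal series representations}
Let $\xi:T\to\C^\times$ be a character. Its differential is always denoted by $\mu\in\fh^*$. The characters form a finite union of copies of $\fh^*$. By a \emph{strip} we mean a set of characters on which $\re\mu$ is bounded. The group $G$ acts by right translation on
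\[
\cH_\xi:=\{\varphi\in C^\infty(G)\mid\varphi(tng)=\xi(t)|t|^\rho\varphi(g)\ \ (t\in T,\ n\in N)\},
\]
with infinitesimal character $\mu$. A \emph{Whittaker functional} is a continuous functional $\ell$ with $\ell(n\varphi)=\psi(n)\ell(\varphi)$ for $n\in N$. Equivalently, $\ell(Y\varphi)=\chi(Y)\ell(\varphi)$ for $Y\in\fn$. We use three known facts.
\begin{enumerate}
\item[(P1)] For every $\xi$ the space of Whittaker functionals on $\cH_\xi$ is one-dimensional \cite[Thm.~15.4.1]{W}, \cite{CHM}.
\item[(P2)] Every irreducible Casselman--Wallach representation is a closed subrepresentation of some $\cH_\xi$ \cite[Chpt.~11]{W}, and its Whittaker functionals extend to $\cH_\xi$ \cite[Thm.~8.2]{CHM}.
\item[(P3)] Let $v\in W$, and suppose that $\re\langle\mu,\beta^\vee\rangle>0$ for all $\beta\in R^+$ with $v\beta<0$. Then there are $C,d$ such that $\int_{N^-\cap v^{-1}Nv}|\varphi(\bar ng)|\,d\bar n\leq C\|g\|^d\sup_K|\varphi|$ for $\varphi\in\cH_\xi$. This is the absolute convergence of the standard intertwining integrals \cite[Chpt.~10]{W}.
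\end{enumerate}

\section{Bessel functions}\label{S3}

In this section we give a meaning to \eqref{introK}. The estimates use only equivariance and growth.

\subsection{Regularised integrals}
Let $\cA_{q,d}$ be the space of $\Phi\in C^\infty(G)$ such that $\Phi(n'g)=\psi_q(n')\Phi(g)$ for $n'\in N'$, and
\[
\|\Phi\|_{d,m}:=\max_D\,\sup_{u\in U}\|u\|^{-d}|D\Phi(u)|<\infty\qquad(m\geq0).
\]
Here $D$ runs over the monomials in $\mathfrak B$ of degree at most $m$. The space $\cA_{q,d}$ is stable under $\cU(\fg)$. For $f\in C_c^\infty(U)$ put
\[
\langle f,\Phi\rangle:=\int_Uf(u)\Phi(u)\psi(u)^{-1}du.
\]

For $s>0$ let $n\mapsto s\cdot n$ be the automorphism of $N$ that multiplies $e_\alpha$ by $s^{\hgt\alpha}$. For a function $f$ on $U$ put $f_s(u):=f(s^{-1}\cdot u)$. Homogeneity always refers to these dilations.

Identify $U$ with $N_L\backslash N$. The right action of $N$ preserves $du$. It attaches to each $Y\in\fn$ a divergence-free polynomial vector field $\widehat Y$ on $U$, and $\widehat b(f_s)=s^{-\hgt b}(\widehat bf)_s$ for $b\in\mathfrak B\cap\fn$. The function $\Phi\psi^{-1}$ on $N$ is left $N_L$-invariant, so $\widehat Y(\Phi\psi^{-1})=(Y\Phi-\chi(Y)\Phi)\psi^{-1}$. Hence
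\begin{equation}\label{parts}
\langle f,Y\Phi\rangle=\chi(Y)\langle f,\Phi\rangle-\langle\widehat Yf,\Phi\rangle\qquad(Y\in\fn).
\end{equation}

For $\beta\in R_U$ and $u\in U$ write
\[
\Ad(u^{-1})e_{-\beta}=\sum_{b\in\mathfrak B}c_{\beta b}(u)\,b,\qquad p_\beta(u):=\chi\bigl(\Ad(u^{-1})e_{-\beta}\bigr).
\]
The polynomial $c_{\beta b}$ is homogeneous of degree $\hgt\beta+\hgt b$, and $p_\beta$ is homogeneous of degree $\hgt\beta+1$. The next lemma says that a regular nilpotent vector field on a flag variety has a single zero, a fact familiar from \cite{AC}.

\begin{lem}\label{lemzero}
The only common zero of the $p_\beta$ \textup{(}$\beta\in R_U$\textup{)} is $u=1$.
\end{lem}
\begin{proof}
We have $\chi=(F,\cdot)$, where $F\in\fn^-$ is a combination of the $e_{-\alpha_i}$ with nonzero coefficients. So $F$ is regular nilpotent, and $\fb^-$ is the only Borel subalgebra containing it. If all $p_\beta(u)$ vanish, then $\Ad(u)F\in(\fu^-)^\perp=\fp^-$. The nilpotent element $F$ then lies in a Borel subalgebra contained in $\Ad(u^{-1})\fp^-$, so $\fb^-\subseteq\Ad(u^{-1})\fp^-$. Conjugate parabolic subalgebras containing the same Borel subalgebra are equal. Hence $u\in P^-\cap U=\{1\}$.
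\end{proof}

\begin{prop}\label{propdecay}
Fix $d$, a compact set $E\subset U\setminus\{1\}$ and a bounded set of parameters $q$. There are constants $c$ and $C_m$ such that
\[
|\langle\theta_s,\Phi\rangle|\leq C_m\,s^{c-m}\,\|\theta\|_{C^m}\|\Phi\|_{d,m}
\]
for all $m\geq0$, $s\geq1$, $\Phi\in\cA_{q,d}$ and all smooth $\theta$ supported in $E$.
\end{prop}
\begin{proof}
For $m=0$ this holds because the volume of $s\cdot E$ and the norms of its elements grow polynomially in $s$. We proceed by induction on $m$.

The left equivariance of $\Phi$ gives $\chi_q(e_{-\beta})\Phi=\sum_bc_{\beta b}\,b\Phi$ on $U$. Pair this with $f\in C_c^\infty(U)$ and apply \eqref{parts} to the terms with $b\in\fn$. The result is
\[
\langle fp_\beta,\Phi\rangle=\chi_q(e_{-\beta})\langle f,\Phi\rangle
-\sum_{b\in\mathfrak B\cap\fb^-}\langle fc_{\beta b},b\Phi\rangle
+\sum_{b\in\mathfrak B\cap\fn}\langle\widehat b(fc_{\beta b}),\Phi\rangle.
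\]
Replace $f$ by $f_s$ and divide by $s^{\hgt\beta}$. By homogeneity,
\begin{equation}\label{gain}
\begin{split}
s\,\langle(fp_\beta)_s,\Phi\rangle=s^{-\hgt\beta}\chi_q(e_{-\beta})\langle f_s,\Phi\rangle
&-\sum_{b\in\mathfrak B\cap\fb^-}s^{\hgt b}\langle(fc_{\beta b})_s,b\Phi\rangle\\
&+\sum_{b\in\mathfrak B\cap\fn}\bigl\langle\bigl(\widehat b(fc_{\beta b})\bigr)_s,\Phi\bigr\rangle.
\end{split}
\end{equation}
No positive power of $s$ occurs on the right. By Lemma \ref{lemzero} the functions $f_\beta:=\theta\,\overline{p_\beta}/\sum_{\beta'}|p_{\beta'}|^2$ are smooth and supported in $E$. They satisfy $\|f_\beta\|_{C^m}=O(\|\theta\|_{C^m})$ and $\sum_\beta f_\beta p_\beta=\theta$. Take $f=f_\beta$ in \eqref{gain}, sum over $\beta$, and apply the estimate for $m-1$ to each term on the right.
\end{proof}

Fix $h\in C_c^\infty(U)$ with $h=1$ near the identity. For a function $F$ on $U$ we write
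\[
\int_U^*F\,du:=\lim_{s\to\infty}\int_Uh_sF\,du
\]
when the limit exists. If $F$ is integrable, this is its Lebesgue integral.

\begin{cor}\label{correg}
Let $p$ be a polynomial on $U$, let $\Phi\in\cA_{q,d}$, and put $F:=p\Phi\psi^{-1}$.
\begin{enumerate}
\item[{\bf a.}] The integral $\int_U^*F\,du$ exists and does not depend on $h$. For each $k$ there are $m$ and $C$, independent of $\Phi$ and of $q$ in a bounded set, such that
\begin{equation}\label{tail}
\Bigl|\int_U^*F\,du-\int_Uh_sF\,du\Bigr|\leq Cs^{-k}\|\Phi\|_{d,m}\qquad(s\geq1).
\end{equation}
In particular $|\int_U^*F\,du|\leq C'\|\Phi\|_{d,m}$.
\item[{\bf b.}] Let $V$ be a vector field $\widehat Y$ with $Y\in\fn$, or the generator of left translation by an element of $\fu$. Then $\int_U^*VF\,du=0$.
\end{enumerate}
\end{cor}
\begin{proof}
We may assume that $p$ is homogeneous, so that $\theta_sp=s^{\deg p}(\theta p)_s$.\\
{\bf a.} For $1\leq t\leq2$ we have $h_{ts}-h_s=(h_t-h)_s$. The functions $h_t-h$ are bounded in every $C^m$ and are supported in a fixed compact subset of $U\setminus\{1\}$. Apply Proposition \ref{propdecay} and sum over dyadic scales. For a second cutoff $h'$, apply the proposition to $(h-h')p$.\\
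{\bf b.} We may assume that $V$ comes from a root vector of height $j$. It is divergence-free, so $\int h_sVF\,du=-s^{-j}\int(Vh)_sF\,du$. This tends to zero because $Vh$ vanishes near the identity.
\end{proof}

\subsection{The Jacquet functional}
For $\varphi\in\cH_\xi$ put $\|\varphi\|_m:=\max_D\sup_K|D\varphi|$, with $D$ as above. Fix a strip. The constants in this subsection are uniform in it. By the Iwasawa decomposition there is a $d_0$ such that $|\varphi(g)|\leq C\|g\|^{d_0}\|\varphi\|_0$. Hence $g\mapsto\varphi(n_0g)$ lies in the space $\cA_{0,d_0}$ for $P=B$, and we may define
\[
\Jac(\varphi):=\int_N^*\varphi(n_0n)\psi(n)^{-1}dn,\qquad \cW_\varphi(g):=\Jac(g\varphi).
\]
By Corollary \ref{correg}, $\Jac$ is a Whittaker functional, and $|\Jac(\varphi)|\leq C\|\varphi\|_{m_0}$ for some $m_0$. Since $\|g\varphi\|_{m_0}\leq C\|g\|^d\|\varphi\|_{m_0}$ for some $d$, we obtain
\begin{equation}\label{Wbound}
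|D\cW_\varphi(g)|\leq C_D\|g\|^d\,\|\varphi\|_{m_0+\deg D}\qquad(D\in\cU(\fg)),
\end{equation}
with $d$ independent of $D$.

Consider a family $\varphi_\xi\in\cH_\xi$, with $\xi$ running over one copy of $\fh^*$. We call it \emph{tame} if $\varphi_\xi(g)$ is smooth in $(\xi,g)$ and holomorphic in $\xi$, and each $\|\varphi_\xi\|_m$ is polynomially bounded in $\mu$ on strips. There are two basic examples.
\begin{enumerate}
\item[(i)] The restriction $\varphi_\xi|_K$ does not depend on $\xi$.
\item[(ii)] The function $\varphi_\xi$ is supported in $Bn_0N$ and $\varphi_\xi(n_0n)=f(n)$, for a fixed $f\in C_c^\infty(N)$ with $\int f\psi^{-1}dn=1$.
\end{enumerate}
In example (ii) we have $\Jac(\varphi_\xi)=1$, so $\Jac\neq0$ for every $\xi$. For a tame family, \eqref{tail} shows that $D\cW_{\varphi_\xi}(g)$ is holomorphic in $\xi$. Thus $\Jac$ is the usual analytic continuation of Jacquet's integral \cite{J}.

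\subsection{The interchange of integrals}
The following definition records the properties shared by the Bessel functions and their formal analogues.

\begin{defi}\label{deffam}
A Bessel family with parameter $\mu$ is a linear map $\Lambda$ from $\cU(\fg)$ to $C^\infty(Z)$, or to a space of formal series $|z|^\nu\C[[q]]$, such that
\begin{align*}
\Lambda(Xx)&=\chi_q(X)\Lambda(x)&&(X\in\fn'),&
\Lambda(xY)&=\chi(Y)\Lambda(x)&&(Y\in\fu),\\
\Lambda(Hx)&=\partial_H\Lambda(x)&&(H\in\fz),&
\Lambda(x\zeta)&=\zeta(\mu)\Lambda(x)&&(\zeta\in\cZ(\fg))
\end{align*}
for all $x\in\cU(\fg)$.
\end{defi}

\begin{lem}\label{lemfam}
For $\varphi\in\cH_\xi$ the formula
\[
\Lambda_\varphi(x)(z):=\int_U^*\Jac(\dw z\,x\,u\varphi)\,\psi(u)^{-1}du
\]
defines a Bessel family with parameter $\mu$. For each $c\in\cZ(\fl)$ there is a function $\cK_c(\cdot\,;\xi)\in C^\infty(Z)$ such that
\begin{equation}\label{Kc}
\Lambda_\varphi(c)(z)=\cK_c(z;\xi)\Jac(\varphi)\qquad\forall\,\varphi\in\cH_\xi.
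\end{equation}
\end{lem}
\begin{proof}
We have $xu\varphi=u(\Ad(u^{-1})x)\varphi$. So $\Jac(\dw zxu\varphi)$ is a finite sum of terms $p(u)\cW_{D\varphi}(\dw zu)$ with $p$ a polynomial. By \eqref{Wbound} the function $g\mapsto\cW_{D\varphi}(\dw zg)$ lies in $\cA_{q(z),d}$. Its seminorms are bounded by seminorms of $\varphi$, locally uniformly in $z$. By Corollary \ref{correg} the truncated integrals converge locally uniformly in $z$, and the limit is continuous in $\varphi$.

The identities for $X$, $H$ and $\zeta$ hold for the truncated integrals. They pass to the limit, and the one for $H$ shows that the limit is smooth. Replacing $x$ by $x(Y-\chi(Y))$ with $Y\in\fu$ differentiates the integrand along left translation by $Y$. So the identity for $Y$ follows from Corollary \ref{correg}\,{\bf b}.

An element $c\in\cZ(\fl)$ commutes with $N_L$. Hence $n\mapsto\Jac(\dw zcn\varphi)\psi(n)^{-1}$ is a function on $N_L\backslash N$. Replacing $\varphi$ by $(Y-\chi(Y))\varphi$ with $Y\in\fn$ applies $\widehat Y$ to this function. By Corollary \ref{correg}\,{\bf b} the map $\varphi\mapsto\Lambda_\varphi(c)(z)$ is therefore a Whittaker functional, and (P1) gives \eqref{Kc}.
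\end{proof}

We call $\cK:=\cK_1$ the \emph{Bessel function} attached to $w$.

\begin{thm}\label{thmI}
\leavevmode
\begin{enumerate}
\item[{\bf a.}] For all $\xi$, $\varphi\in\cH_\xi$, $z\in Z$ and $g\in G$,
\begin{equation}\label{kernel}
\int_U^*\cW_\varphi(\dw zug)\psi(u)^{-1}du=\cK(z;\xi)\cW_\varphi(g).
\end{equation}
The truncation at scale $s$ differs from the limit by $O(s^{-k})$ for every $k$.
\item[{\bf b.}] Each $\cK_c(z;\xi)$ is holomorphic in $\xi$. It is polynomially bounded in $\mu$ on strips, locally uniformly in $z$. In particular this holds for $\cK$ and its derivatives in $z$.
\item[{\bf c.}] Let $\varphi_\xi$ be a tame family. Let $\omega$ be a complex measure supported in a strip, with $\int(1+|\mu|)^kd|\omega|<\infty$ for all $k$. Then
\[
\int_U^*\Bigl(\int\cW_{\varphi_\xi}(\dw zug)\,d\omega(\xi)\Bigr)\psi(u)^{-1}du
=\int\cK(z;\xi)\,\cW_{\varphi_\xi}(g)\,d\omega(\xi).
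\]
\item[{\bf d.}] Let $\pi$ be an irreducible generic Casselman--Wallach representation. Then \eqref{kernel} holds for all Whittaker functions of $\pi$, with any $\xi$ such that $\pi\subseteq\cH_\xi$.
\end{enumerate}
\end{thm}
\begin{proof}
Part {\bf a} is \eqref{Kc} for $c=1$ and the vector $g\varphi$, together with \eqref{tail}.

For a tame family, \eqref{tail} and \eqref{Wbound} show that the truncation of $\Lambda_{g\varphi_\xi}(c)(z)$ at scale $s$ differs from its limit by at most $Cs^{-1}(1+|\mu|)^m$. Here $C$ and $m$ are uniform on strips and locally uniform in $z$. For fixed $s$ the truncation is holomorphic in $\xi$ and polynomially bounded on strips. Taking $g=1$ and the family (ii) gives {\bf b}, since $\partial_H\cK_c=\cK_{Hc}$. For {\bf c}, apply Fubini's theorem to the truncated integral and let $s\to\infty$. Part {\bf d} follows from {\bf a}, (P1) and (P2).
\end{proof}

\section{Radial components along a relevant cell}\label{S4}

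This section is algebraic. It derives the differential equations satisfied by every Bessel family.

\subsection{The radial component map}
We regard $\chi_q$ as a $\C[q]$-valued character of $\fn'$. Let $\widetilde\cQ$ be the quotient of $\C[q]\otimes\cU(\fg)$ by the $\C[q]$-span of the elements
\begin{equation}\label{rels}
(X-\chi_q(X))x,\qquad x(Y-\chi(Y))\qquad(X\in\fn',\ Y\in\fu,\ x\in\cU(\fg)).
\end{equation}
We call the quotient map $\Pi$ the \emph{radial component map}. We have $\fg=\fn'\oplus\fb_L^-\oplus\fu$ with $\fb_L^-:=\fh\oplus\fn_L^-$. So the Poincar\'e--Birkhoff--Witt theorem gives
\begin{equation}\label{PBW}
\widetilde\cQ\simeq\C[q]\otimes\bigl(\cU(\fl)/(\fn_L-\chi)\cU(\fl)\bigr)\simeq\C[q]\otimes\cU(\fb_L^-).
\end{equation}
We filter $\widetilde\cQ$ by the degree in $\cU(\fb_L^-)$. The map $\Pi$ does not increase degrees.

For $H\in\fz$ and $\zeta\in\cZ(\fg)$ define operators on $\widetilde\cQ$ by
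\[
\nabla_H\Pi(f\otimes x):=\Pi(\partial_Hf\otimes x+f\otimes Hx),\qquad
\zeta\cdot\Pi(f\otimes x):=\Pi(f\otimes x\zeta).
\]
The first is well defined because $\partial_H\chi_q(X)=\chi_q([H,X])$ for $X\in\fn'$. These operators commute with each other. The span of \eqref{rels} is also stable under $\ad\fn_L$, since $\chi_q$ vanishes on $[\fn_L,\fn']$ and $\chi$ vanishes on $[\fn_L,\fu]$. Let $\cQ\subseteq\widetilde\cQ$ be the space of $\ad\fn_L$-invariants. It is stable under $\C[q]$, $\cZ(\fg)$ and the $\nabla_H$.

Let $\pr:\cZ(\fg)\to\cZ(\fl)$ be the Harish-Chandra homomorphism, characterised by $\zeta-\pr(\zeta)\in\fu^-\cU(\fg)\fu$. Its associated graded map is the inclusion $S(\fh)^W\subseteq S(\fh)^{W_L}$.

\begin{lem}\label{lemQ}
\leavevmode
\begin{enumerate}
\item[{\bf a.}] The map $\Pi$ restricts to a degree-preserving isomorphism $\C[q]\otimes\cZ(\fl)\to\cQ$.
\item[{\bf b.}] For $c\in\cZ(\fl)$ and $\zeta\in\cZ(\fg)$, the element $\zeta\cdot\Pi(c)-\Pi(c\pr(\zeta))$ of $\cQ$ has degree less than $\deg c+\deg\zeta$.
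\end{enumerate}
\end{lem}
\begin{proof}
{\bf a.} The character $\chi$ is nondegenerate on $\fn_L$. By Kostant's theorem \cite[Thm.~2.4.2]{Ko}, $\cZ(\fl)$ maps isomorphically onto the $\ad\fn_L$-invariants in $\cU(\fl)/(\fn_L-\chi)\cU(\fl)$. With \eqref{PBW} this gives the isomorphism.

Write $c\in\cZ(\fl)$ in the order $\cU(\fn_L)\cU(\fh)\cU(\fn_L^-)$, and let $c_0$ be its component in $\cU(\fh)$. As $c$ has weight zero, $\Pi(c)\in c_0+\cU(\fb_L^-)\fn_L^-$. By Chevalley's restriction theorem $\deg c_0=\deg c$. Hence $\deg\Pi(c)=\deg c$.\\
{\bf b.} Since $[\fl,\fu^-]\subseteq\fu^-$, the element $c(\zeta-\pr(\zeta))$ is a sum of products $XxY$ with $X\in\fu^-$, $Y\in\fu$ and $\deg x\leq\deg c+\deg\zeta-2$. Finally $\Pi(XxY)=\chi_q(X)\chi(Y)\Pi(x)$.
\end{proof}

\subsection{The first-order system}
The algebra $S(\fh)^{W_L}$ is a free graded $S(\fh)^W$-module of rank $r=|W|/|W_L|$. Choose $c_1=1,c_2,\dots,c_r\in\cZ(\fl)$ whose symbols form a homogeneous basis. Then the $c_j$ are a basis of $\cZ(\fl)$ over $\pr(\cZ(\fg))$.

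\begin{thm}\label{thmS}
\leavevmode
\begin{enumerate}
\item[{\bf a.}] The $\Pi(c_j)$ form a basis of $\cQ$ over $\C[q]\otimes\cZ(\fg)$.
\item[{\bf b.}] Define matrices $A_H$ over $\C[q]\otimes\cZ(\fg)$ by $\nabla_H\Pi(c_j)=\sum_k(A_H)_{jk}\cdot\Pi(c_k)$, and let $A_H(q,\mu)$ be their specialisations at $\mu$. For every $\mu$ the system
\begin{equation}\label{system}
\partial_Hy=A_H(q,\mu)\,y\qquad(H\in\fz)
\end{equation}
is integrable. On each component of $Z$ its solutions are real analytic and form a space of dimension $r$.
\item[{\bf c.}] If $\Lambda$ is a Bessel family with parameter $\mu$, then $(\Lambda(c_j))_j$ solves \eqref{system}. In particular $(\cK_{c_j}(\cdot\,;\xi))_j$ solves \eqref{system}.
\end{enumerate}
\end{thm}
\begin{proof}
{\bf a.} Give the $j$th generator of $(\C[q]\otimes\cZ(\fg))^r$ the degree $\deg c_j$, and map it to $\Pi(c_j)$. By Lemma \ref{lemQ} this map is filtered, and its associated graded map is the isomorphism $(\C[q]\otimes S(\fh)^W)^r\to\C[q]\otimes S(\fh)^{W_L}$.\\
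{\bf b.} By {\bf a}, the relation $[\nabla_H,\nabla_{H'}]=0$ says that $\partial_{H'}A_H+A_HA_{H'}$ is symmetric in $H$ and $H'$. This is the integrability condition. The components of $Z$ are simply connected.\\
{\bf c.} By Definition \ref{deffam}, the $\C[q]$-linear extension of $\Lambda$ factors through $\widetilde\cQ$. It turns $\nabla_H$ into $\partial_H$ and $\zeta$ into $\zeta(\mu)$. For the last statement take $\Lambda=\Lambda_\varphi$ with $\Jac(\varphi)=1$.
\end{proof}

\subsection{The Bessel equations}
Let $\mathbb D$ be the algebra of differential operators on $Z$ generated by $\C[q]$ and the $\partial_H$. It acts on $\widetilde\cQ$, with $\partial_H$ acting as $\nabla_H$. Let $\mathfrak m_\mu\subset\cZ(\fg)$ be the kernel of $\zeta\mapsto\zeta(\mu)$.

\begin{defi}\label{defE}
The Bessel equations with parameter $\mu$ are the equations $Df=0$, with $D$ in the left ideal
\[
\cE_\mu:=\{D\in\mathbb D\mid D\,\Pi(1)\in\mathfrak m_\mu\cdot\widetilde\cQ\}.
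\]
\end{defi}
In other words, one applies arbitrary derivatives to the eigenvalue equations, reduces by the two boundary conditions, and keeps the combinations that involve only derivatives along $Z$. For every Bessel family $\Lambda$ with parameter $\mu$, the function $\Lambda(1)$ satisfies the Bessel equations. In particular $\cK(\cdot\,;\xi)$ does.

By Theorem \ref{thmS}\,{\bf a}, each $D\in\mathbb D$ determines a row vector $a_D\in\C[q]^r$ with
\[
D\,\Pi(1)\equiv\sum_k(a_D)_k\Pi(c_k)\mod\mathfrak m_\mu\cdot\cQ.
\]
Then $Dy_1=a_Dy$ for every solution $y$ of \eqref{system}. Moreover $D\in\cE_\mu$ if $a_D=0$.

\begin{prop}\label{propE}
For every $\mu$, each smooth solution of the Bessel equations on a component of $Z$ is the first entry of a solution of \eqref{system}.
\end{prop}
\begin{proof}
Let $V$ be the space of first entries of solutions of \eqref{system} on the component, and put $p:=\dim V$. Fix a point $z_0$ of the component. Since $y_1$ is analytic, it vanishes identically if and only if $a_D(z_0)y(z_0)=0$ for all $D$. So the vectors $a_D(z_0)$ span a space of dimension $p$. As $z_0$ is arbitrary, the $a_D$ also have rank $p$ over $\C(q)$.

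Choose $D_1,\dots,D_p$ such that the $a_{D_k}(z_0)$ are independent. By Cramer's rule there is a $g\in\C[q]$ with $g(z_0)\neq0$ and the following property: for each $D$ there are $g_k\in\C[q]$ such that $D':=gD-\sum_kg_kD_k$ has $a_{D'}=0$.

Let $f$ be annihilated by all $D'$ with $a_{D'}=0$, on a connected neighbourhood of $z_0$ where $g\neq0$. Taking $D=\partial_HD_k$ shows that $(D_kf)_k$ satisfies a linear first-order system. Taking $D=1$ shows that this vector determines $f$. Hence such $f$ form a space of dimension at most $p$. This space contains the restriction of $V$, so the two are equal. A solution of the Bessel equations therefore agrees with an element of $V$ near each point. By analyticity it lies in $V$.
\end{proof}

\section{Formal Bessel functions}\label{S5}

Throughout this section $\mu$ is nonresonant. We construct Bessel families from Verma modules, following the construction of formal spherical functions in \cite[\S5]{SR}.

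\subsection{Verma modules and boundary intertwiners}\label{SVerma}
The Borel subalgebra $\fb_L^-\oplus\fu$ has positive roots $w_LR^+$, and its opposite nilradical is $\fn'$. Let $M_\mu$ be the Verma module for this Borel subalgebra with highest weight $\lambda:=\mu-w_L\rho$ and highest weight vector $v_\mu$. It has infinitesimal character $\mu$, and it is irreducible because $\mu$ is nonresonant.

For $d\in\Z_{\geq0}^{I\setminus\Theta}$ put $\kappa_d:=\sum_id_i\alpha_i$ and $|d|:=\sum_id_i$. Let $M_\mu^d$ be the subspace on which $\fz$ acts by $\lambda-\kappa_d$. Note that $\lambda$ and $\mu-\rho$ agree on $\fz$. We have $M_\mu=\bigoplus_dM_\mu^d$, and the completion $\overline M_\mu:=\prod_dM_\mu^d$ is again a $\fg$-module. The components of $v\in\overline M_\mu$ are denoted by $v^d$.

The top component $M_\mu^0=\cU(\fn_L)v_\mu$ is killed by $\fu$. It is a Verma module for $\fl$ with Harish-Chandra parameter $\mu-\rho_U$, where $\rho_U:=\frac12\sum_{\beta\in R_U}\beta$ is $W_L$-invariant. Write $c[\mu]$ for the scalar by which $c\in\cZ(\fl)$ acts on it. Then $\pr(\zeta)[\mu]=\zeta(\mu)$. Two parameters give the same character of $\cZ(\fl)$ exactly when they are $W_L$-conjugate.

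The left boundary intertwiner is the functional
\[
\phi_\ell(xv_\mu):=\chi_{\mathbf1}(x)\qquad(x\in\cU(\fn')).
\]
It satisfies $\phi_\ell(Xv)=\chi_{\mathbf1}(X)\phi_\ell(v)$ for $X\in\fn'$.

For the right boundary, let $\tau$ be the anti-involution of $\cU(\fg)$ that fixes $\fh$ and maps $e_\alpha$ to $e_{-\alpha}$. Let $S$ be the Shapovalov form on $M_\mu$, so that $S(xv,v')=S(v,\tau(x)v')$ and $S(v_\mu,v_\mu)=1$. Distinct weight spaces are orthogonal, and $S$ is nondegenerate on each of them. Using $M_\mu\simeq\cU(\fu^-)\otimes M_\mu^0$, define a functional $\eta$ on $M_\mu$ by
\begin{equation}\label{eta}
\eta(xv):=\chi(\tau(x))\,S(v_\mu,v)\qquad(x\in\cU(\fu^-),\ v\in M_\mu^0).
\end{equation}

\begin{lem}\label{lemphi}
There is a unique $\phi_r\in\overline M_\mu$ with $S(\phi_r,\cdot)=\eta$. Its component $\phi_r^d$ has weight $\lambda-\kappa_d$, and
\[
\phi_r^0=v_\mu,\qquad Y\phi_r=\chi(Y)\phi_r\quad(Y\in\fu).
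\]
As an element of $\cU(\fn')$, each $\phi_r^d$ is rational in $\mu$ and regular at nonresonant $\mu$.
\end{lem}
\begin{proof}
The character $\chi\circ\tau$ vanishes on a monomial in the $e_{-\beta}$ ($\beta\in R_U$) unless all roots $\beta$ occurring in it are simple. So on $M_\mu^d$ the functional $\eta$ is supported on the finite dimensional weight space of weight $\lambda-\kappa_d$. Inverting $S$ on this space gives $\phi_r^d$. In a basis of $\cU(\fn')$ the matrix of $S$ is polynomial in $\mu$, and $\eta$ does not depend on $\mu$. This proves the last statement. For $Y\in\fu$ and $v\in M_\mu$ we have $S(Y\phi_r,v)=\eta(\tau(Y)v)=\chi(Y)\eta(v)$.
\end{proof}

\subsection{The construction of the formal Bessel functions}

\begin{defi}
For $x\in\cU(\fg)$ put
\[
\cJ_x(q;\mu):=\sum_d\phi_\ell\bigl((x\phi_r)^d\bigr)q^d\in\C[[q]],
\]
and write $\cJ:=\cJ_1$. We call $J_\mu:=|z|^{\mu-\rho}\cJ(q;\mu)$ the formal Bessel function attached to $w$ and $\mu$.
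\end{defi}
For $c\in\cZ(\fl)$ the constant term of $\cJ_c$ is $c[\mu]$. In particular $\cJ(0;\mu)=1$. We also write
\[
\mathbf J_\mu:=|z|^{\mu-\rho}\bigl(\cJ_{c_j}(q;\mu)\bigr)_{j=1}^r.
\]

\begin{thm}\label{thmF}
Let $\mu$ be nonresonant.
\begin{enumerate}
\item[{\bf a.}] The map $x\mapsto|z|^{\mu-\rho}\cJ_x(q;\mu)$ is a Bessel family with parameter $\mu$.
\item[{\bf b.}] The series $\cJ_{c_j}(q;\mu)$ converge for all $q\in\C^{I\setminus\Theta}$. They are holomorphic in $q$ and nonresonant $\mu$, and $W_L$-invariant in $\mu$.
\item[{\bf c.}] On each component of $Z$, the $\mathbf J_{\sigma\mu}$ \textup{(}$\sigma\in W_L\backslash W$\textup{)} form a basis of solutions of \eqref{system}.
\item[{\bf d.}] On each component of $Z$, the $J_{\sigma\mu}$ \textup{(}$\sigma\in W_L\backslash W$\textup{)} span the space of smooth solutions of the Bessel equations. They form a basis if the $r$ restrictions $\sigma\mu|_\fz$ are distinct. This condition holds outside finitely many hyperplanes.
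\end{enumerate}
\end{thm}
\begin{proof}
{\bf a.} A root vector $X\in\fn'$ maps $M_\mu^d$ to $M_\mu^{d+e}$ for some fixed $e$, and $\chi_q(X)=q^e\chi_{\mathbf1}(X)$. Hence
\[
\cJ_{Xx}=\sum_d\phi_\ell\bigl(X(x\phi_r)^d\bigr)q^{d+e}=\chi_q(X)\cJ_x.
\]
The identity for $Y\in\fu$ is Lemma \ref{lemphi}. An element $H\in\fz$ acts on $M_\mu^d$ by $(\mu-\rho-\kappa_d)(H)$, which is also the eigenvalue of $\partial_H$ on $|z|^{\mu-\rho}q^d$. Finally $\zeta\in\cZ(\fg)$ acts on $\overline M_\mu$ by $\zeta(\mu)$.

{\bf b.} Write $\mathbf J_\mu=|z|^{\mu-\rho}\sum_dy_d(\mu)q^d$ and $A_{H_0}(q,\mu)=\sum_{|e|\leq p}A^e(\mu)q^e$. By {\bf a} and Theorem \ref{thmS}\,{\bf c},
\begin{equation}\label{rec}
\bigl((\mu-\rho)(H_0)-|d|-A^0(\mu)\bigr)y_d=\sum_{0<|e|\leq p}A^e(\mu)\,y_{d-e}.
\end{equation}
Let $\mu$ vary in a compact set of nonresonant parameters. Each $y_d$ is bounded there by Lemma \ref{lemphi}. For large $|d|$, \eqref{rec} gives $\|y_d\|\leq C|d|^{-1}\max_{0<|e|\leq p}\|y_{d-e}\|$. Fix $t\geq1$. If moreover $|d|\geq Ct^p$, then
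\[
t^{|d|}\|y_d\|\leq\max_{0<|e|\leq p}t^{|d-e|}\|y_{d-e}\|.
\]
So $t^{|d|}\|y_d\|$ is bounded, uniformly in $d$ and $\mu$. As $t$ is arbitrary, this proves convergence and holomorphy.

Since $\mu$ is regular, the $r$ characters $c\mapsto c[\sigma\mu]$ of $\cZ(\fl)$ are distinct, hence linearly independent. They agree on $\pr(\cZ(\fg))$, over which the $c_j$ span $\cZ(\fl)$. Therefore
\begin{equation}\label{indep}
\text{the vectors }y_0(\sigma\mu)=(c_j[\sigma\mu])_j\quad(\sigma\in W_L\backslash W)\text{ form a basis of }\C^r.
\end{equation}
The matrices $A^e(\mu)$ are $W$-invariant in $\mu$. By \eqref{rec} for $d=0$, the basis \eqref{indep} diagonalises $A^0(\mu)$, with eigenvalues $(\sigma\mu-\rho)(H_0)$. Outside countably many hyperplanes, \eqref{rec} thus determines all $y_d$ from $y_0$. Both \eqref{rec} and $y_0$ are $W_L$-invariant in $\mu$. Hence so are the rational functions $y_d$.

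{\bf c.} By {\bf a} and {\bf b} the $\mathbf J_{\sigma\mu}$ solve \eqref{system}. By \eqref{indep} their determinant is nonzero where $q$ is small. Every component of $Z$ contains such points.

{\bf d.} The $J_{\sigma\mu}$ satisfy the Bessel equations by {\bf a} and {\bf b}. They span all solutions by {\bf c} and Proposition \ref{propE}.

On a component of $Z$, a linear combination of the $J_{\sigma\mu}$ is a convergent series in the exponentials $|z|^{\sigma\mu-\rho-\kappa_d}$. The coefficients of such a series are determined by its sum. To see this, restrict it to a ray $z\exp(tH)$, where $\alpha_i(H)>0$ for $i\notin\Theta$ and $H$ separates the countably many exponents, and let $t\to\infty$. Now suppose that the $\sigma\mu|_\fz$ are distinct, and take a nontrivial linear combination. Among the $\sigma$ occurring in it, choose one with $\re(\sigma\mu)(H_0)$ maximal. The exponential $|z|^{\sigma\mu-\rho}$ then occurs exactly once, so the combination is nonzero.

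The last statement holds because the stabiliser of $H_0$ in $W$ is $W_L$.
\end{proof}

\subsection{The coefficients}
The path model for Whittaker vectors \cite{DKT} gives a formula for the coefficients that avoids inverting the Shapovalov form. For $i\in I$ put
\[
\beta_i:=w_L\alpha_i,\qquad F_i:=\tfrac12(\beta_i,\beta_i)\,\chi_{\mathbf1}(e_{-\beta_i})\,e_{-\beta_i}\in\fn'.
\]

\begin{prop}\label{propPath}
As a rational function of $\mu$, the coefficient of $q^d$ in $\cJ(q;\mu)$ equals
\[
\sum_{(i_1,\dots,i_k)}\frac{\eta(F_{i_k}\cdots F_{i_1}v_\mu)}{\prod_{p=1}^k\bigl((\mu,\nu_p)-\frac12(\nu_p,\nu_p)\bigr)},
\qquad\nu_p:=\beta_{i_1}+\dots+\beta_{i_p}.
\]
The sum runs over the finitely many sequences in $I$ with $\nu_k=\kappa_d$. The numerators do not depend on $\mu$.
\end{prop}
\begin{proof}
Let $\omega_\nu\in M_\mu$ be the vector of weight $\lambda-\nu$ that represents $\phi_\ell$ on this weight space with respect to $S$. The coefficient of $q^d$ is $S(\omega_{\kappa_d},\phi_r^d)=\eta(\omega_{\kappa_d})$. For $\beta\in w_LR^+$ we have $e_\beta\omega_\nu=\chi_{\mathbf1}(e_{-\beta})\omega_{\nu-\beta}$, which is zero unless $\beta$ is one of the $\beta_i$. Applying the quadratic Casimir element to $\omega_\nu$ therefore gives
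\[
\bigl((\mu,\mu)-(\mu-\nu,\mu-\nu)\bigr)\omega_\nu=2\sum_{i\in I}F_i\,\omega_{\nu-\beta_i}.
\]
Iterate this relation down to $\omega_0=v_\mu$.
\end{proof}

\section{The expansion of the Bessel functions}\label{S6}

By Theorems \ref{thmS} and \ref{thmF}, the Bessel function is a linear combination of formal Bessel functions. It remains to find the coefficients.

\subsection{The leading coefficient}
For $\re\langle\mu,\alpha_i^\vee\rangle>0$ define the intertwiner
\[
T_i:\cH_\xi\to\cH_{s_i\xi},\qquad T_i\varphi(g):=\int_\R\varphi(n_i^{-1}x_i(t)g)\,dt.
\]
Part {\bf a} of the next lemma is Jacquet's functional equation \cite{J}. We include the computation to fix the normalisation.

\begin{lem}\label{lemFE}
\leavevmode
\begin{enumerate}
\item[{\bf a.}] If $\re\langle\mu,\alpha_i^\vee\rangle>0$, then $\Jac\circ T_i=\gamma(\xi\circ\alpha_i^\vee)\Jac$.
\item[{\bf b.}] We have $\cK_c(z;\sigma\xi)=\cK_c(z;\xi)$ for all $\xi$, $\sigma\in W$ and $c\in\cZ(\fl)$.
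\end{enumerate}
\end{lem}
\begin{proof}
{\bf a.} By (P1) it suffices to test on a vector $\varphi$ as in example (ii). Put $\varepsilon:=\xi\circ\alpha_i^\vee$ and $\alpha_j:=-w_0\alpha_i$. Write the elements of $N$ as $x_j(t)u'$, with $u'$ in the product of the other positive root subgroups. By \eqref{Tits} we have $n_0x_j(t)=n_ix_i(t)n_{s_iw_0}$. The identity
\[
\begin{pmatrix}1&0\\a^{-1}&1\end{pmatrix}\begin{pmatrix}1&t\\0&1\end{pmatrix}
=\begin{pmatrix}a&1\\0&a^{-1}\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}\begin{pmatrix}1&t+a\\0&1\end{pmatrix}
\]
then gives
\[
T_i\varphi(n_0x_j(t)u')=\int_\R\varepsilon(a)\,\varphi(n_0x_j(t+a)u')\,\frac{da}{|a|}.
\]
This function has compact support in $u'$, and in $t$ it is a convolution with a tempered distribution. The Fourier transform $y\mapsto\int\varepsilon(a)e^{2\pi\ii ay}da/|a|$ of that distribution is smooth away from $y=0$, and its value at $y=1$ is \eqref{gamma}. Computing $\Jac(T_i\varphi)$ with a cutoff that is a product of functions of $t$ and of $u'$ gives the result.\\
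{\bf b.} Let $\mu$ be nonresonant with $\re\langle\mu,\alpha_i^\vee\rangle>0$. Then $\gamma(\xi\circ\alpha_i^\vee)\neq0$. By {\bf a}, replacing $\varphi$ by $T_i\varphi$ multiplies both $\Lambda_\varphi(c)$ and $\Jac(\varphi)$ by this factor. So $\cK_c(z;s_i\xi)=\cK_c(z;\xi)$. This extends to all $\xi$ by Theorem \ref{thmI}\,{\bf b}.
\end{proof}

\begin{prop}\label{proplim}
Suppose that $\re\langle\mu,\alpha^\vee\rangle>0$ for all $\alpha\in R^+$. Then, with $C(\xi)$ as in \eqref{introE},
\[
\lim_{q(z)\to0}\ \xi(z)^{-1}|z|^\rho\,\cK(z;\xi)=C(\xi).
\]
\end{prop}
\begin{proof}
Let $\varphi\in\cH_\xi$. By (P3) the integral defining $\cW_\varphi$ converges absolutely. Substitute $n=\dw zn'z^{-1}\dw^{-1}$ in it. The Jacobian is $|z|^{-2\rho}$, and $n_0\dw=n_{w_L}$ commutes with $z$. Hence
\[
\cW_\varphi(\dw zg)=\xi(z)|z|^{-\rho}\,\Psi_{q(z)}(g),\qquad
\Psi_q(g):=\int_{N'}\varphi(n_{w_L}n'g)\psi_q(n')^{-1}dn'.
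\]
By (P3) there is a $d$ such that $\Psi_q\in\cA_{q,d}$ for all real $q$, with seminorms bounded independently of $q$. By dominated convergence $\langle h_s,\Psi_q\rangle\to\langle h_s,\Psi_0\rangle$ as $q\to0$, for each $s$. The estimate \eqref{tail} is uniform for small $q$. Therefore
\begin{equation}\label{lim1}
\lim_{q(z)\to0}\xi(z)^{-1}|z|^\rho\,\cK(z;\xi)\Jac(\varphi)=\int_U^*\Psi_0(u)\psi(u)^{-1}du.
\end{equation}

Choose a reduced expression $w=s_{i_k}\cdots s_{i_1}$ and put $T_w:=T_{i_k}\circ\cdots\circ T_{i_1}$. The roots $s_{i_1}\cdots s_{i_{p-1}}\alpha_{i_p}$ ($1\leq p\leq k$) run through $R_U$. Moving the factors $n_{i_p}^{-1}$ to the right, and using Lemma \ref{lemFE}\,{\bf a}, we obtain
\begin{equation}\label{lim2}
T_w\varphi(g)=\int_{U^-}\varphi(\bar u\,n_w^{-1}g)\,d\bar u,\qquad\Jac(T_w\varphi)=C(\xi)\Jac(\varphi).
\end{equation}

For $\varphi'\in\cH_{w\xi}$ put
\[
\Psi[\varphi'](g):=\int_{N_L}\varphi'(n_0ng)\psi(n)^{-1}dn.
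\]
The roots of $n_0N_Ln_0^{-1}$ are the $-w\beta$ with $\beta$ a positive root of $L$. They are the negative roots of a standard Levi subgroup, and $\re\langle w\mu,w\beta^\vee\rangle>0$. So (P3) applies, and $\Psi[\varphi']$ lies in some $\cA_{0,d'}$, continuously in $\varphi'$. By Corollary \ref{correg}, the map $\varphi'\mapsto\int_U^*\Psi[\varphi']\psi^{-1}du$ is a Whittaker functional. It agrees with $\Jac$ on the vectors of example (ii). By (P1) it equals $\Jac$.

Finally $\Psi_0=\Psi[T_w\varphi]$, because $n_w^{-1}n_0=n_{w_L}$ normalises $U^-$ and $\psi_0$ is trivial on $U^-$. The right hand side of \eqref{lim1} is thus $\Jac(T_w\varphi)$, and \eqref{lim2} completes the proof.
\end{proof}

By \eqref{lim2}, $C(\xi)^{-1}$ is a local coefficient in the sense of Shahidi \cite{Sh}.

\subsection{The expansion in formal Bessel functions}

\begin{thm}\label{thmE}
Let $\xi$ be a character of $T$ with nonresonant differential $\mu$. Then for all $z\in Z$,
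\[
\cK(z;\xi)=|z|^{-\rho}\sum_{\sigma\in W_L\backslash W}\Bigl(\prod_{\beta\in R_U}\gamma(\sigma\xi\circ\beta^\vee)\Bigr)(\sigma\xi)(z)\,\cJ(q(z);\sigma\mu).
\]
The right hand side extends holomorphically to all $\xi$.
\end{thm}
\begin{proof}
Fix a component of $Z$. On it $\sigma\xi$ is a constant multiple of $|z|^{\sigma\mu}$, and it depends only on $W_L\sigma$. By Theorems \ref{thmS}\,{\bf c} and \ref{thmF}\,{\bf c} there are unique constants $C_\sigma(\xi)$ such that, on this component,
\begin{equation}\label{vecexp}
\cK_{c_j}(z;\xi)=|z|^{-\rho}\sum_{\sigma\in W_L\backslash W}C_\sigma(\xi)\,(\sigma\xi)(z)\,\cJ_{c_j}(q(z);\sigma\mu)\qquad(1\leq j\leq r).
\end{equation}
They are holomorphic on the set of nonresonant $\xi$, by Theorems \ref{thmI}\,{\bf b} and \ref{thmF}\,{\bf b} and Cramer's rule. Uniqueness and Lemma \ref{lemFE}\,{\bf b} give $C_\sigma(\xi)=C_1(\sigma\xi)$. So it suffices to show that $C_1=C$.

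Suppose first that $\re\mu$ is strictly dominant. For $\sigma\notin W_L$, the element $H_0-\sigma^{-1}H_0$ is a nonzero combination of positive coroots with nonnegative coefficients. Hence $\re(\mu-\sigma\mu)(H_0)>0$. Take $j=1$ in \eqref{vecexp}, multiply by $\xi(z)^{-1}|z|^\rho$, replace $z$ by $z\exp(tH_0)$ and let $t\to\infty$. Then $q\to0$, and the right hand side tends to $C_1(\xi)$. By Proposition \ref{proplim} the left hand side tends to $C(\xi)$.

In each copy of $\fh^*$ the nonresonant set is the complement of a locally finite union of complex hyperplanes, so it is connected. Hence $C_1=C$ on all of it. The last statement of the theorem follows from Theorem \ref{thmI}\,{\bf b}.
\end{proof}

\begin{cor}\label{corAnn}
Let $\mu$ be nonresonant. Suppose that the $\sigma\mu|_\fz$ \textup{(}$\sigma\in W_L\backslash W$\textup{)} are pairwise incongruent modulo the lattice spanned by the $\alpha_i|_\fz$. Then $\cE_\mu$ is the annihilator of $\cK(\cdot\,;\xi)$ in $\mathbb D$.
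\end{cor}
\begin{proof}
We know that $\cE_\mu$ annihilates $\cK$. Conversely, let $D\cK=0$. All $C(\sigma\xi)$ are nonzero, and the series $DJ_{\sigma\mu}$ involve disjoint sets of exponentials. As in the proof of Theorem \ref{thmF}\,{\bf d}, it follows that $a_D\mathbf J_{\sigma\mu}=DJ_{\sigma\mu}=0$ for every $\sigma$. By Theorem \ref{thmF}\,{\bf c} we get $a_D=0$, so $D\in\cE_\mu$.
\end{proof}

\subsection{Examples}
Let $G=\GL(n,\R)$ and $L=\GL(m_1,\R)\times\dots\times\GL(m_k,\R)$. Then $w$ is the antidiagonal block matrix with identity blocks, the $q_i$ are the ratios of consecutive block scalars of $z$, and $r=n!/(m_1!\cdots m_k!)$. For $\xi=(\xi_1,\dots,\xi_n)$ we have
\[
C(\xi)=\prod\gamma(\xi_a/\xi_b),
\]
with the product over the pairs $a<b$ that lie in different blocks. Nonresonance means that $\mu_a-\mu_b\notin\Z$ for $a\neq b$.

Take $n=2$ and put $a:=\mu_1-\mu_2$. Then $q=z_2/z_1$ and $\chi_{\mathbf1}(e_{-\alpha})=-2\pi\ii$. One finds
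\[
\phi_r^d=\frac{(-2\pi\ii)^d}{d!\,(1-a)_d}\,e_{-\alpha}^dv_\mu,\qquad
\cJ(q;\mu)=\sum_{d\geq0}\frac{(-4\pi^2q)^d}{d!\,(1-a)_d},
\]
where $(\cdot)_d$ is the Pochhammer symbol. Theorem \ref{thmE} becomes the familiar expression of the kernel in terms of the classical Bessel functions of order $\pm a$ and argument $4\pi\sqrt{|q|}$. These are the ordinary Bessel functions for $q>0$ and the modified ones for $q<0$.

Take $n=3$ and $(m_1,m_2)=(1,2)$. In terms of matrix units, $F_1=2\pi\ii E_{31}$ and $F_2=2\pi\ii E_{23}$. By \eqref{eta} we have $\eta(F_1F_2v_\mu)=0$ and $\eta(F_2F_1v_\mu)=(2\pi\ii)^3$. Proposition \ref{propPath} gives
\[
\cJ(q;\mu)=1+\frac{(2\pi\ii)^3\,q}{(1-\mu_1+\mu_2)(1-\mu_1+\mu_3)}+O(q^2).
\]
This is the beginning of the ${}_0F_2$ series known for this cell \cite{Bu0,Q}.

\begin{thebibliography}{BFFR}
\bibitem[AC]{AC} E. Akyildiz, J.B. Carrell, {\it A generalization of the Kostant--Macdonald identity}, Proc. Nat. Acad. Sci. USA {\bf 86} (1989).
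\bibitem[Ba]{Ba} E.M. Baruch, {\it Bessel functions for $\GL(n)$ over a $p$-adic field}, in: Automorphic Representations, $L$-functions and Applications, de Gruyter, 2005.
\bibitem[BM]{BM} E.M. Baruch, Z. Mao, {\it Bessel identities in the Waldspurger correspondence over the real numbers}, Israel J. Math. {\bf 145} (2005).
\bibitem[BFFR]{BFFR} A. Braverman, B. Feigin, M. Finkelberg, L. Rybnikov, {\it A finite analog of the AGT relation I: finite $W$-algebras and quasimaps' spaces}, arXiv:1008.3655.
\bibitem[Bu0]{Bu0} J. Buttcane, {\it The spectral Kuznetsov formula on $SL(3)$}, Trans. Amer. Math. Soc. {\bf 368} (2016).
\bibitem[Bu1]{Bu1} J. Buttcane, {\it Bessel functions on $\GL(n)$, I}, arXiv:2301.06934.
\bibitem[Bu2]{Bu2} J. Buttcane, {\it Bessel functions on $\GL(n)$, II -- The case $n=4$}, arXiv:2503.17858.
\bibitem[CHM]{CHM} W. Casselman, H. Hecht, D. Mili\v{c}i\'c, {\it Bruhat filtrations and Whittaker vectors for real groups}, Proc. Sympos. Pure Math. {\bf 68} (2000).
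\bibitem[CPS]{CPS} J.W. Cogdell, I. Piatetski-Shapiro, {\it The Arithmetic and Spectral Analysis of Poincar\'e Series}, Academic Press, 1990.
\bibitem[DKT]{DKT} P. Di Francesco, R. Kedem, B. Turmunkh, {\it A path model for Whittaker vectors}, J. Phys. A {\bf 50} (2017).
\bibitem[E]{E} P. Etingof, {\it Whittaker functions on quantum groups and $q$-deformed Toda operators}, Amer. Math. Soc. Transl. Ser. 2, {\bf 194} (1999).
\bibitem[Ha]{Ha} M. Hashizume, {\it Whittaker functions on semisimple Lie groups}, Hiroshima Math. J. {\bf 12} (1982).
\bibitem[J]{J} H. Jacquet, {\it Fonctions de Whittaker associ\'ees aux groupes de Chevalley}, Bull. Soc. Math. France {\bf 95} (1967).
\bibitem[Ki1]{Ki1} D. Kim, {\it Schubert cells and Whittaker functionals for $\GL(n,\R)$ part II: Existence via integration by parts}, arXiv:2411.09862.
\bibitem[Ki2]{Ki2} D. Kim, {\it Integral representations for Bessel functions on $\GL(n,\R)$}, arXiv:2612.04101.
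\bibitem[Ko]{Ko} B. Kostant, {\it On Whittaker vectors and representation theory}, Invent. Math. {\bf 48} (1978).
\bibitem[LM]{LM} E. Lapid, Z. Mao, {\it Stability of certain oscillatory integrals}, Int. Math. Res. Not. (2013).
\bibitem[MW]{MW} R. Miatello, N.R. Wallach, {\it Kuznetsov formulas for real rank one groups}, J. Funct. Anal. {\bf 93} (1990).
\bibitem[Q]{Q} Z. Qi, {\it Theory of fundamental Bessel functions of high rank}, Mem. Amer. Math. Soc. {\bf 267} (2020).
\bibitem[Ri]{Ri} K. Rietsch, {\it A mirror symmetric construction of $qH_T^*(G/P)_{(q)}$}, Adv. Math. {\bf 217} (2008).
\bibitem[Sh]{Sh} F. Shahidi, {\it On certain $L$-functions}, Amer. J. Math. {\bf 103} (1981).
\bibitem[Sp]{Sp} T.A. Springer, {\it Linear Algebraic Groups}, 2nd ed., Birkh\"auser, 1998.
\bibitem[SR]{SR} J.V. Stokman, N. Reshetikhin, {\it $N$-point spherical functions and asymptotic boundary KZB equations}, arXiv preprint, February 2020.
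\bibitem[W]{W} N.R. Wallach, {\it Real Reductive Groups II}, Academic Press, 1992.
\end{thebibliography}

\end{document}
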